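\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}
\makeatletter\let\c@equation\c@thm\makeatother
\renewcommand{\theequation}{\thethm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ku}{ku}
\newcommand{\KK}{KK}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
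\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\begin{document}
\title{Lifting finite group actions to Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an action of a finite group $G$ on the $K$-theory of a UCT
Kirchberg algebra need not come from an action on the algebra. If all such
actions of $G$ lift, its Sylow $2$-subgroups must be cyclic or Klein
four-groups. Conversely, they all lift if each Sylow subgroup of $G$ is cyclic
or a Klein four-group, which extends a theorem of Katsura. We thus determine
which finite $2$-groups, and which finite simple groups, have this lifting
property. The obstructions are obtained from a $K$-theoretic version of the
mapping algebras of Baues and Blanc.
\end{abstract}
\maketitle

\section{Introduction}

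When a class of objects is classified by an algebraic invariant, one can ask
whether a group of symmetries of the invariant is realized by symmetries of the
object. For Moore spaces this is Steenrod's problem, which Carlsson answered in
the negative \cite{Ca}. For Kirchberg algebras and their $K$-groups it is known
as the \emph{lifting problem}. The purpose of this paper is to show that the
lifting problem also has a negative answer, and to find exactly which Sylow
$2$-subgroups a group with a positive answer can have.

\begin{topic}{The setting}\label{ssetting}
By a \emph{Kirchberg algebra} we mean a separable, nuclear, simple, purely
infinite $C^*$-algebra satisfying the universal coefficient theorem (UCT). Such
an algebra is either unital or stable. By the Kirchberg--Phillips theorem, an
isomorphism $K_*(A)\cong K_*(B)$ is induced by an isomorphism $A\cong B$ if both
algebras are stable, or if both are unital and the classes of the units
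correspond. Any two countable abelian groups occur as $K_0(A)$ and $K_1(A)$,
with $A$ stable, or with $A$ unital and $[1_A]$ prescribed (see \cite{Ph} and
\cite[Chapters 4 and 8]{Ro}).

A finite group $G$ has the \emph{lifting property} if, for every Kirchberg
algebra $A$, every action of $G$ on the graded group $K_*(A)$ (fixing $[1_A]$,
when $A$ is unital) is induced by a homomorphism
$G\to\operatorname{Aut}(A)$.
\end{topic}

\begin{topic}{The problem and the results}\label{sproblem}
Benson, Kumjian and Phillips lifted involutions, under a hypothesis on the unit
\cite{BKP}, and Spielberg proved the lifting property for groups of prime order
\cite{Sp}. Izumi treated arbitrary finite groups when the $K$-groups satisfy a
strong form of cohomological triviality \cite{Iz}. Katsura then proved that $G$
has the lifting property if all its Sylow subgroups are cyclic \cite{Ka1}. His
proof uses presentations of modules by permutation modules, and he showed that
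these are available for all modules only for such groups \cite{Ka2}. As far as
we know, the lifting property has not been established or refuted for any other
finite group. We prove:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If a Sylow $2$-subgroup of $G$ is neither cyclic nor a Klein four-group,
the lifting property fails (Theorems \ref{teight} and \ref{tquat}).
\item It also fails if, for some odd prime $p$, a Sylow $p$-subgroup of $G$ is
elementary abelian of odd rank at least three (Theorem \ref{todd}).
\item If each Sylow subgroup of $G$ is cyclic or a Klein four-group, the
lifting property holds (Theorem \ref{tpos}).
\end{enumerate}
In particular, a finite $2$-group has the lifting property if and only if it is
cyclic or has order four. The non-abelian simple groups which have it are the
groups $PSL_2(p)$, with $p\geq5$ a prime congruent to $\pm3$ modulo $8$. We also
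obtain actions on the ordered $K_0$-groups of simple AF algebras which do not
lift (Section \ref{csum}).
\end{topic}

\begin{topic}{The method}\label{smethod}
We follow the approach of Baues and Blanc to realization problems \cite{BB}.
They fix a collection of model objects, and replace the homotopy classes of maps
out of the models by the mapping spaces themselves. The result is called a
\emph{mapping algebra}. Its $k$-invariants must be compatible with those of the
enriched category of models, and this is the source of their obstructions.

Here the models are modules over connective $K$-theory which are induced from
real characters of subgroups. The first $k$-invariant of the mapping algebra of
a $G$-algebra $A$ with $K_1(A)=0$ is then a derivation on the cohomology of the
subgroups of $G$ with coefficients in $K_0(A)$. We construct modules which admit
no such derivation. The idea of testing a module against cohomology operations
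is due to Carlsson \cite{Ca} (see also \cite{BH}). In the other direction, we
look for models which present every module, and between which every map can be
realized. For groups with cyclic Sylow subgroups, Katsura's permutation modules
do this. We show that for the Klein four-group one further model is enough.
\end{topic}

\begin{remark}\label{ropen}
Our answer is complete for groups whose Sylow subgroups of odd order are cyclic.
It is not complete at odd primes: for example, we do not decide the case of
$\Z/p\times\Z/p$ for $p$ odd.
\end{remark}

\begin{topic}{Organization}
Section \ref{cma} sets up the mapping algebras and their first $k$-invariants,
which are applied to three groups of order eight in Section \ref{cfirst}. In
Section \ref{cunit} we use the class of the unit to treat quaternion Sylow
subgroups and odd primes. Section \ref{cpres} constructs presentations of
modules, and Section \ref{creal} realizes them by $C^*$-algebras. The results
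are collected in Section \ref{csum}.
\end{topic}

\begin{topic}{Notation and conventions}
The letters $G,H,K$ denote finite groups. A $G$-\emph{lattice} is a
$\Z G$-module which is free of finite rank over $\Z$. For a character
$\chi:K\to\{\pm1\}$, we write $M^\chi$ for the twist of a $K$-module $M$ by
$\chi$, and $\sigma_\chi$ for the associated real line. We also regard $\chi$ as
an element of $H^1(K;\F_2)$. Restriction and transfer are written $\res$ and
$\tr$, and a bar denotes reduction mod $2$. Complexes are shifted so that
$H^n(K;M[k])=H^{n+k}(K;M)$. Group actions on spectra are homotopy coherent, that
is, they are functors from $BG$ to the relevant $\infty$-category.
\end{topic}

\section{Realizations and mapping algebras}\label{cma}

We begin by extracting from an action on a $C^*$-algebra the homotopy-theoretic
data which will be obstructed. Let $\ku$ be connective complex $K$-theory, so
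that $\pi_*\ku=\Z[u]$ with $|u|=2$.

\begin{defn}\label{dreal}
A \emph{realization} of a $G$-module $M$ is a $\ku$-module $X$ with a
$G$-action, together with an equivariant isomorphism $\pi_*X\cong M[u]$ of
$\Z[u]$-modules. Then $X/u$ is the Eilenberg--Mac\,Lane spectrum of $M$, so for
$K\leq G$ we have a reduction map
$$
\pi_{-n}X^{hK}\longrightarrow H^n(K;M).
$$
Classes in its image are said to \emph{survive}. They are permanent cycles in
the homotopy fixed point spectral sequence $E_2=H^*(K;M)[u]$. For $e\in M^G$, a
realization of the pair $(M,e)$ is a realization of $M$ in which $e$ survives.
\end{defn}

\begin{example}\label{egalg}
The $K$-theory of a $C^*$-algebra is functorially represented by a $KU$-module
spectrum \cite{Jo}. If $G$ acts on $A$ and $K_1(A)=0$, the connective cover $X$
of this spectrum is a realization of $K_0(A)$. If $A$ is unital, the unit
$\C\to A$ induces an equivariant map $\ku\to X$, so $X$ realizes
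$(K_0(A),[1_A])$.
\end{example}

\begin{lemma}\label{leven}
If $X$ realizes $M$ and $H^{\mathrm{odd}}(K;M)=0$, then every class in
$H^*(K;M)$ survives, and $u$ acts injectively on $\pi_{\mathrm{even}}X^{hK}$.
\end{lemma}

\begin{proof}
The obstructions to lifting a class of even degree through the Postnikov tower
$(X/u^k)_k$ lie in odd cohomology groups. The kernel of $u$ in even degrees is a
quotient of $H^{\mathrm{odd}}(K;M)$, by the cofibration
$\Sigma^2X\to X\to X/u$.
\end{proof}

\begin{topic}{The mapping algebra of a realization}\label{sma}
Our models are the $\ku$-modules $\Ind_K^G(\ku\otimes S^{1-\sigma_\chi})$, for
$K\leq G$ and $\chi:K\to\{\pm1\}$. The \emph{mapping algebra} of a realization
$X$ of $M$ consists of the spectra of equivariant $\ku$-module maps from the
models to $X$, namely
$$
X\{K,\chi\}:=(X\otimes S^{\sigma_\chi-1})^{hK},
$$
together with the action of the maps between models. Modulo $u$, the homotopy
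groups of $X\{K,\chi\}$ are the groups $H^*(K;M^\chi)$. These depend only on
$M$, and play the role of the $\Pi$-algebra in \cite{BB}.

The first $k$-invariant $X/u\to\Sigma^3X/u$ of $X$, and those of its twists,
induce operators
$$
d:H^n(K;M^\chi)\longrightarrow H^{n+3}(K;M^\chi).
$$
These are the differentials $d_3$ of the homotopy fixed point spectral
sequences. In the same way, $\ku\otimes S^{1-\sigma_\chi}$ gives an operator $d$
on $H^*(K;\Z^\chi)$, which we fix once and for all. It is the Atiyah--Hirzebruch
differential $\Sq^3_{\Z}$ for the Thom spectrum $BK^{\sigma_\chi-1}$. Hence $d$
vanishes on Chern classes of complex representations, and
\begin{equation}\label{eqd}
\overline{da}=Q_1\bar a+\chi^3\bar a
\qquad\text{for }a\in H^*(K;\Z^\chi).
\end{equation}
Here $Q_1$ is the Milnor derivation, with $Q_1x=x^4$ for $|x|=1$.
\end{topic}

\begin{defn}\label{dk}
A \emph{$k$-structure} on an $H$-module $M$ is a collection of additive
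operators $d$ of degree $3$ on the groups $H^*(K;M^\chi)$, for $K\leq H$ and
$\chi:K\to\{\pm1\}$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the operators on the groups $H^*(K;M)$ commute with transfers;
\item $d(am)=(da)m\pm a(dm)$ for $m\in H^*(K;M^\chi)$ and $a$ in $H^*(K;\Z)$ or
$H^*(K;\Z^\chi)$, with the usual Koszul signs.
\end{enumerate}
\end{defn}

\begin{prop}\label{pk}
Let $H\leq G$. If a $G$-module $M'$ has a realization, then every $H$-module
summand $M$ of $M'$ has a $k$-structure.
\end{prop}

\begin{proof}
The operators of \S\ref{sma} form a $k$-structure on $M'$. Indeed, (i) holds
because the $k$-invariant is an equivariant map of spectra. Property (ii) is the
Leibniz rule for the pairings of spectral sequences induced by the module
structure and by
$(\ku\otimes S^{1-\sigma_\chi})\otimes_{\ku}(X\otimes S^{\sigma_\chi-1})\simeq X$.
The inclusion $i:M\to M'$ and a retraction $r$ commute with transfers and
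products, so $r_*\,d\,i_*$ is a $k$-structure on $M$.
\end{proof}

\begin{topic}{Localization}\label{sloc}
Let $s\in H^*(H;\Z)$ be a homogeneous polynomial of positive degree in Chern
classes, and write $\cH(K;-):=H^*(K;-)[s^{-1}]$ for $K\leq H$. Since $ds=0$, a
$k$-structure on $M$ extends to the groups $\cH(K;M^\chi)$.

We may then use complexes in place of modules. Let $D$ be a complex of
$\Z H$-modules with finitely generated total homology, and let $F\to D$ be a
resolution by finitely generated free modules. For a large even $k$, the
cokernel $M$ of $F_{k+1}\to F_k$ is a lattice, and there is an exact triangle
$F_{<k}\to D\to M[k]$. The cohomology of $F_{<k}$ is bounded, and so vanishes
when $s$ is inverted. We obtain isomorphisms
$$
\cH^n(K;D^\chi)\cong\cH^{n+k}(K;M^\chi)
$$
which respect products and transfers. Consequently, \emph{if the groups
$\cH(K;D^\chi)$ admit no operators satisfying \textup{(i)} and \textup{(ii)},
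there is an $H$-lattice with no $k$-structure.}
\end{topic}

\section{The first obstruction}\label{cfirst}

We now construct lattices with no $k$-structure over $(\Z/2)^3$, $D_8$ and
$\Z/4\times\Z/2$. For the first two groups, a complex with one generator and one
relation suffices (compare \cite{BH}).

\begin{lemma}\label{lone}
Let $\zeta\in H^n(H;\Z^\chi)$, and suppose that multiplication by $\zeta$ is
injective on $\cH(H;\Z^\chi)$. If every $H$-lattice has a $k$-structure, then
$d\zeta\in\zeta\cdot\cH^3(H;\Z)$.
\end{lemma}

\begin{proof}
Let $D$ be the cone of $\zeta:\Z[-n]\to\Z^\chi$, and let $y\in H^0(H;D^\chi)$ be
the image of $1\in H^0(H;\Z)$. By the hypothesis on $\zeta$ and the long exact
sequence for $D^\chi$, the element $y$ generates $\cH(H;D^\chi)$ over
$\cH(H;\Z)$. Thus $dy=ty$ for some $t\in\cH^3(H;\Z)$.

By the long exact sequence for $D$, the map $a\mapsto ay$ from $\cH(H;\Z^\chi)$
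to $\cH(H;D)$ has kernel $\zeta\cdot\cH(H;\Z)$. Applying $d$ to $\zeta y=0$
gives $(d\zeta\pm\zeta t)y=0$, and the claim follows.
\end{proof}

\begin{prop}\label{pelem}
There is a $(\Z/2)^3$-lattice with no $k$-structure.
\end{prop}

\begin{proof}
In positive degrees, $H^*(H;\Z)$ is the kernel of $\Sq^1$ on
$\F_2[x_1,x_2,x_3]$. Let $\Delta$ be the product of the seven non-zero linear
forms, and let $s=\Delta^2$, which is a product of first Chern classes. Then
$\cH(H;\Z)$ is a subring of the domain $\F_2[x_1,x_2,x_3][\Delta^{-1}]$. Put
$$
\zeta:=x_1x_2x_3(x_1+x_2+x_3)+
\Big(\sum_ix_i^2+\sum_{i<j}x_ix_j\Big)^2.
$$
This is an integral class, since its first term is $\Sq^1(x_1x_2x_3)$. By
\eqref{eqd},
$$
d\zeta=x_1x_2x_3(x_1+x_2+x_3)\big(x_1^3+x_2^3+x_3^3+(x_1+x_2+x_3)^3\big)=\Delta.
$$
If $\zeta$ divided $d\zeta$ after localization, it would be a product of linear
forms. But $\zeta$ takes the value $1$ at every non-zero point of $\F_2^3$. Now
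apply Lemma \ref{lone} with $\chi$ trivial.
\end{proof}

\begin{prop}\label{pdih}
There is a lattice with no $k$-structure over the dihedral group $D_8$ of order
eight.
\end{prop}

\begin{proof}
Recall that $H^*(D_8;\F_2)=\F_2[x_1,x_2,w]/(x_1x_2)$. Here $x_1,x_2$ are the
characters whose kernels are the two Klein four-subgroups, and the reflection
representation $\rho$ has $w_1(\rho)=x_1+x_2$ and $w_2(\rho)=w$ (see \cite{AM}).
The Wu formula and the splitting principle give
$$
\Sq^1w=(x_1+x_2)w,\qquad Q_1w=(x_1+x_2)^3w+(x_1+x_2)w^2.
$$
Take $\chi=x_1$ and $s=c_2(\rho\otimes\C)$, so that $\bar s=w^2$. The
representations $3\sigma_{x_1}$ and $\rho\oplus\sigma_{x_2}$ both have
orientation character $\chi$. Let $\zeta\in H^3(D_8;\Z^\chi)$ be the sum of
their Euler classes. Then $\bar\zeta=x_1^3+x_2w$. This is not a zero divisor,
because the cohomology ring embeds in $\F_2[x_1,w]\times\F_2[x_2,w]$.

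The Bockstein for $\Z^\chi$ is $\delta=\Sq^1+x_1$. It sends $w^j$ to $x_1w^j$ or
to $x_2w^j$, according as $j$ is even or odd. For $k\geq1$ we have
$$
\delta(x_1^kw^j)=(k+j+1)x_1^{k+1}w^j,\qquad
\delta(x_2^kw^j)=(k+j)x_2^{k+1}w^j.
$$
Thus $\delta$ is exact, so $H^*(D_8;\Z^\chi)$ injects into mod $2$ cohomology.
It follows that $\zeta$ satisfies the injectivity hypothesis of Lemma
\ref{lone}.

By \eqref{eqd}, $\overline{d\zeta}=x_2^2w^2=x_2w\cdot\bar\zeta$. If
$d\zeta\in\zeta\cdot\cH^3(D_8;\Z)$, then $x_2w^{2N+1}$ is the reduction of an
integral class for some $N$. But $x_2w^{2N+1}$ restricts non-trivially to the
cyclic subgroup of order four, which has no integral cohomology in odd degrees.
\end{proof}

\begin{prop}\label{pfour}
There is a $(\Z/4\times\Z/2)$-lattice with no $k$-structure.
\end{prop}

\begin{proof}
Let $V$ be the Klein four-subgroup of $H=\Z/4\times\Z/2$, and let $\alpha,\beta$
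be the first Chern classes of faithful characters of the two factors. Set
$$
s:=\alpha\beta(\alpha+\beta),\qquad t:=\alpha^2+\alpha\beta+\beta^2,\qquad
R:=\F_2[\alpha,\beta][s^{-1}].
$$
Note that $dt=0$, and that $t$ is not a unit of $R$.

By the K\"unneth formula, $\Gamma:=\cH(H;\Z)=R\oplus R\gamma$. Here $\gamma$ is
the integral Bockstein of the product of the one-dimensional mod $2$ classes of
the two factors. The class coming from $\Z/4$ vanishes on $V$, so
$\res\gamma=0$. On $V$, the classes $\alpha$ and $\beta$ restrict to the squares
of a basis $x_1,x_2$ of $H^1(V;\F_2)$. Thus
$\Lambda:=\cH(V;\Z)=R\oplus Rc$, with $c=x_1^2x_2+x_1x_2^2$. This ring is a
domain, and $dc=c^2=s$. All the groups below are $\F_2$-vector spaces.

Let $T=\Z[H/V]$, with basis $y,y'\in H^0(V;T)$. The map
$\lambda\mapsto\tr(\lambda y)$ is an isomorphism $\Lambda\cong\cH(H;T)$, and
$\res\tr(\lambda y)=\lambda(y+y')$. Let $z$ be the generator of
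$H^{-4}(H;\Z[4])$. Define $D$ to be the cone of the morphism
$$
(r_1,r_2):\Z[-7]\oplus\Z\longrightarrow T\oplus\Z[4],\qquad
r_1=t\tr(cy),\quad r_2=\tr(y)-tz.
$$

Over $V$, the classes $r_1$ and $r_2$ become $tc(y+y')$ and $y+y'+tz$, which are
linearly independent over $\Lambda$. Hence $\cH(V;D)$ is generated over
$\Lambda$ by $y$ and $z$.

Over $H$, we have $\gamma r_1=0$ and $\gamma r_2=t\gamma z$. The map induced by
$(r_1,r_2)$ on $\cH(H;-)$ therefore has kernel free of rank one over $R$. Its
cokernel is
$$
J=R\,z\;\oplus\;(R/t)\tr(cy)\;\oplus\;(R/t)\gamma z,
\qquad\text{with }\tr(y)=tz.
$$
Since the kernel is free, $\cH(H;D)\cong J\oplus R$ as $R$-modules.

Suppose that operators $d$ as in Definition \ref{dk} exist. Since $dy$ has odd
degree, $dy=\lambda cy+\mu cz$ in $\cH(V;D)$, for some $\lambda,\mu\in R$. Apply
$d$ to the relation $t\tr(cy)=0$. Using $\tr\res z=2z=0$, we get
$$
0=t\tr(sy+c\,dy)=ts(1+\lambda)\tr(y)=t^2s(1+\lambda)z,
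$$
so $\lambda=1$. Applying $d$ to the relation $\tr(y)=tz$ now gives
$$
\tr(cy)+\mu\tr(c)z=t\,dz .
$$
Since $\tr(c)\in R\gamma$, the left side is not divisible by $t$ in
$J\oplus R$. This contradiction completes the proof, by \S\ref{sloc}.
\end{proof}

\begin{thm}\label{teight}
Suppose that a Sylow $2$-subgroup of $G$ properly contains a Klein four-group.
Then there is a $G$-lattice $M$ such that no action of $G$ on a $C^*$-algebra
$A$ with $K_1(A)=0$ has $M$ as a direct summand of $K_0(A)$. In particular, $G$
does not have the lifting property.
\end{thm}

\begin{proof}
The Klein four-group lies in a subgroup $H$ of order eight, which must be
$(\Z/2)^3$, $D_8$ or $\Z/4\times\Z/2$. Let $M_0$ be an $H$-lattice with no
$k$-structure, and let $M=\Ind_H^GM_0$. Then $M_0$ is an $H$-module summand of
$M$, so Example \ref{egalg} and Proposition \ref{pk} give the first claim. For
the second, take a Kirchberg algebra $A$ with $K_0(A)=M$ and $K_1(A)=0$, either
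stable or with $[1_A]=0$.
\end{proof}

\section{Obstructions coming from the unit}\label{cunit}

The remaining counterexamples use the whole realization, and not only its first
$k$-invariant. The class of the unit allows us to force any given cohomology
class to survive:

\begin{lemma}\label{lshift}
Suppose that $G$ has the lifting property. Then for every $G$-lattice $N$ and
every $\varepsilon\in H^n(G;N)$ with $n\geq1$, there is a realization of $N$ in
which $\varepsilon$ survives.
\end{lemma}

\begin{proof}
Dualizing a free resolution of the dual of $N$ gives an exact sequence of
lattices
$$
0\to N\to F_0\to\dots\to F_{n-1}\to M\to0,
$$
with each $F_i$ free over $\Z G$. Choose $e\in M^G$ which the iterated
connecting map sends to $\varepsilon$. Apply the lifting property to a unital
Kirchberg algebra with $(K_0,[1],K_1)=(M,e,0)$. By Example \ref{egalg}, we
obtain a realization $X$ of $(M,e)$.

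The surjection $F_{n-1}\to M$ is induced by a map from a sum of copies of
$\ku[G]$ to $X$. Its fiber $Y$ realizes the kernel, and the boundary map
$X\to\Sigma Y$ reduces modulo $u$ to the connecting map. The image of $e$
therefore survives in $Y$. Repeating this $n$ times proves the claim.
\end{proof}

\begin{thm}\label{tquat}
If a Sylow $2$-subgroup $P$ of $G$ is generalized quaternion, then $G$ does not
have the lifting property.
\end{thm}

\begin{proof}
The group $G$ has $2$-period four \cite{Sw}, so the $2$-primary part of
$H^4(G;\Z)$ is cyclic of order $|P|$. Let $\omega$ be its element of order two.
Then $\omega$ restricts non-trivially to $P$. It is divisible by $|P|/2$, so it
restricts to zero on every cyclic subgroup $C\leq P$.

Let $Q=\bigoplus_C\Z[G/C]$, where $C$ runs over these subgroups, and define $N$
by the exact sequence
$$
0\to\Z\to Q\to N\to0,
$$
in which $1$ maps to the sum of the basis elements. As $\omega$ maps to zero in
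$H^4(G;Q)$, it is the image of some $\varepsilon\in H^3(G;N)$ under the
connecting map. Suppose that $Y$ is a realization of $N$ in which $\varepsilon$
survives.

Each $C$ fixes a basis element of $Q$, so the sequence splits over $C$. Hence
$H^{\mathrm{odd}}(C;N)$ is a summand of $H^{\mathrm{odd}}(C;Q)=0$. By Lemma
\ref{leven}, the map $Q\to N$ is induced by a map from
$\tilde Q:=\bigoplus_C\ku[G/C]$ to $Y$. Its fiber $\ell$ realizes $\Z$. The
boundary of a lift of $\varepsilon$ is an element
$\tilde\omega\in\pi_{-4}\ell^{hG}$ which reduces to $\omega$, and which maps to
zero in $\pi_{-4}\tilde Q^{hG}$.

Over $C$, projection onto a fixed coset gives a map $\tilde Q\to\ku$. The
composite $\ell\to\tilde Q\to\ku$ is an isomorphism on $\pi_0$, and so is an
equivalence. Thus $\tilde\omega$ restricts to zero on each $C$.

Since $H^{\mathrm{odd}}(P;\Z)=0$, Lemma \ref{leven} gives a $P$-equivariant
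equivalence $\ell\simeq\ku$. It also shows that
$$
u^2:\ku^4(BP)\longrightarrow\ku^0(BP)=KU^0(BP)
$$
is injective. Finally, $KU^0(BP)\to\prod_CKU^0(BC)$ is injective, being the
completion at the augmentation ideal of the injection of representation rings
$R(P)\to\prod_CR(C)$ \cite{At}. Hence $\tilde\omega$ restricts to zero on $P$,
and therefore so does $\omega$. This is a contradiction, and Lemma \ref{lshift}
finishes the proof.
\end{proof}

\begin{thm}\label{todd}
Let $p$ be odd. If a Sylow $p$-subgroup $E$ of $G$ is elementary abelian of odd
rank $k\geq3$, then $G$ does not have the lifting property.
\end{thm}

\begin{proof}
Write $H^*(E;\F_p)=\Lambda(a_1,\dots,a_k)\otimes\F_p[b_1,\dots,b_k]$, where
$b_i=\beta a_i$ and $\beta$ is the Bockstein. In positive degrees
$H^*(E;\Z)=\ker\beta$, and the image of restriction from $G$ consists of the
invariants of $W:=N_G(E)/C_G(E)$ \cite{Sw}. The Milnor derivation $Q_1$ has
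$Q_1a_i=b_i^p$ and $Q_1b_i=0$. We first find a $W$-invariant integral class
$\zeta=\sum f_ia_i$, with $f_i\in\F_p[b_1,\dots,b_k]$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $Q_1\zeta\neq0$;
\item $t\zeta\neq0$ for all non-zero $t\in H^r(E;\Z)$ with $r$ odd and $r<2p-1$.
\end{enumerate}

Let $F=\F_p(b_1,\dots,b_k)$, and let $U$ be the $F$-vector space of all
$\sum f_ia_i$ with $\sum f_ib_i=0$. It has dimension $k-1$, and the kernel of
$\beta$ on $\Lambda(a_1,\dots,a_k)\otimes F$ is the exterior algebra on $U$. A
class $t$ as in (ii) has components in the spaces $\Lambda^jU$ with $j$ odd, so
that $j<k-1$. Its annihilator in $U$ is therefore a proper subspace. The kernel
of $Q_1$ on $U$ is also proper. Thus we must avoid finitely many proper
subspaces of $U$.

Let $F_0\subset F$ be the field of homogeneous elements of degree zero. By
Euler's formula, the differentials $\sum_i(\partial\phi/\partial b_i)a_i$ of the
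elements $\phi\in F_0$ lie in $U$, and they span it. Since $F_0$ is separable
over $F_0^W$, the differentials of elements of $F_0^W$ already span $U$. The
field $F_0^W$ is infinite, so some $F_0^W$-linear combination of these avoids
the given subspaces. It is homogeneous and invariant. Clearing denominators by a
homogeneous invariant polynomial gives $\zeta$.

If $G$ had the lifting property, then by Lemma \ref{lshift} there would be a
realization $\ell$ of the trivial $E$-module $\Z$ in which $\zeta$ survives. The
spectral sequence for $\ell^{hE}$ is a module over the one for $\ku^{hE}$, and
its $E_2$-term is free on a generator $\iota$ of degree zero. For $\ku^{hE}$,
the first non-zero differential is $d_{2p-1}$, which is a unit multiple of
$u^{p-1}Q_1$.

Let $r$ be the smallest integer with $d_r\iota\neq0$, or $2p-1$ if that is
smaller. Then $r$ is odd, $E_r=E_2$ in both spectral sequences, and
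$d_r\iota=t\,u^{(r-1)/2}\iota$ with $t\in H^r(E;\Z)$. If $r<2p-1$, the equation
$d_r(\zeta\iota)=0$ gives $t\zeta=0$, contrary to (ii). If $r=2p-1$, it shows
that $Q_1\zeta$ is a unit multiple of $t\zeta$. But $t\zeta$ is nilpotent, while
$Q_1\zeta$ is a non-zero polynomial in the $b_i$.
\end{proof}

\section{Presentations of modules}\label{cpres}

We turn to the positive result. In this section and the next, each Sylow
subgroup of $G$ is assumed to be cyclic or a Klein four-group. We first choose
models which present all $G$-modules.

\begin{defn}\label{dmodels}
Let $V$ be a Klein four-group, with involutions $g_1,g_2,g_3$, and let
$H_i=\langle g_i\rangle$. Set $Q:=\bigoplus_i\Z[V/H_i]$, and let $L$ be the
quotient of $Q$ by the sum of its six basis elements. The \emph{model lattices}
for $G$ are the modules $\Z[G/K]$ for $K\leq G$, together with $\Ind_V^GL$ if
$G$ has a Klein four-subgroup $V$.

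A $G$-module $C$ is \emph{coflasque} if it is free over $\Z$, and $H^1(K;C)=0$
for all $K\leq G$.
\end{defn}

For finitely generated modules, the next result belongs to the classical theory
of lattices over the Klein four-group (see \cite{Bu} and \cite{CTS}). We need it
in infinite rank. The passage to a system of subspaces follows Butler's method.

\begin{prop}\label{pklein}
Every countable coflasque $V$-module $C$ is a direct summand of a countable
direct sum of model lattices for $V$.
\end{prop}

\begin{proof}
\emph{Step 1.} It suffices to find such a sum $P$ and a map $P\to C$ which is an
isomorphism modulo $2$. Indeed, this map is then injective. Its cokernel $D$ is
uniquely $2$-divisible, hence cohomologically trivial. Choose a surjection
$F\to C$ with $F$ countable and free. The kernel $J$ of $P\oplus F\to C$ is
isomorphic to that of $F\to D$. It is thus $\Z$-free and cohomologically
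trivial, and so projective \cite[VI.8]{Br}. Therefore
$\Ext^1_{\Z V}(C,J)=H^1(V;\Hom(C,J))=0$, and $P\oplus F\to C$ splits.

The models are finitely presented, and multiplying a map by an odd integer does
not change it modulo $2$. So in constructing $P\to C$ we may replace $C$ by
$C\otimes\Z_{(2)}$. From now on we assume only that $C$ is a countable
torsion-free $\Z_{(2)}V$-module with $H^1(K;C)=0$ for all $K\leq V$.

\emph{Step 2.} Let $\nu=1+g_1+g_2+g_3$, and choose elements of $C$ whose images
under $\nu$ form a basis of $\nu(C/2C)$. They define a map $F\to C$ from a free
$\Z_{(2)}V$-module. Modulo $2$ it is injective on the socle, hence injective,
and hence split, because $\F_2V$ is self-injective. So $C':=C/F$ satisfies the
same assumptions as $C$, and $\nu C'\subseteq2C'$. Maps from lattices to $C'$
lift to $C$, since $F$ is coinduced. We may therefore assume that
$\nu C\subseteq2C$.

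\emph{Step 3.} Let $\epsilon_0,\dots,\epsilon_3$ be the primitive idempotents of
$\Q V$. Here $\epsilon_0$ belongs to the trivial character, and $\epsilon_i$ to
the character with kernel $H_i$. Since $4\epsilon_i\equiv\nu$ modulo $2\Z V$, we
have $2\epsilon_iC\subseteq C$.

Put $T=C^V$ and $C_i=C^{H_i}$, and let $j\neq i$. Inflation shows that
$H^1(V/H_i;C_i)=0$. That is, every element of $C_i$ which is negated by $g_j$
has the form $(1-g_j)y=2\epsilon_iy$ with $y\in C_i$. Applying this to
$2\epsilon_ix$ for $x\in C$, we find $y_i\in C_i$ with
$\epsilon_ix=\epsilon_iy_i$. Then $x-y_1-y_2-y_3\in T$, so that
$$
C/T=C_1/T\oplus C_2/T\oplus C_3/T.
$$

Define $f_i:C_i/(T+2C_i)\to T/2T$ by $f_i(y)=(1+g_j)y=2\epsilon_0y$. This map is
injective. For if $(1+g_j)y=2t$ with $t\in T$, then $y-t$ is negated by $g_j$.
So $y-t=2y'-(1+g_j)y'$ for some $y'\in C_i$, and $y\in T+2C_i$.

The images $U_i$ of the maps $f_i$ have pairwise intersection zero. To see this,
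suppose that $f_1(y_1)=f_2(y_2)$. After changing $y_1$ by an element of $T$, we
have $\epsilon_0y_1=\epsilon_0y_2$. Then $y_1-y_2$ is negated by $g_3$. Since
$H^1(H_3;C)=0$, it equals $(1-g_3)x=2\epsilon_1x+2\epsilon_2x$ for some $x\in C$.
Choose $y'\in C_1$ with $\epsilon_1y'=\epsilon_1x$. Then $y_1-2y'\in T$, so
$f_1(y_1)=0$.

\emph{Step 4.} Let $W$ be the kernel of the sum map
$U_1\oplus U_2\oplus U_3\to T/2T$. By Step 3, $W$ projects injectively to each
$U_i$. Let $U_i'$ be a complement to its image there, and let $T'$ be a
complement to $U_1+U_2+U_3$ in $T/2T$. Choose bases of $T'$, of each $U_i'$, and
of $W$.

Each basis vector of $T'$ lifts to $T$, and gives a map $\Z\to C$. Each basis
vector of $U_i'$ is $f_i(y)$ for some $y\in C_i$, and gives a map
$\Z[V/H_i]\to C$. Each basis vector $(v_1,v_2,v_3)$ of $W$ has $v_i=f_i(y_i)$
with $\sum_i2\epsilon_0y_i\in2T$. Changing $y_1$ by an element of $T$ makes this
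sum zero, and we then get a map $L\to C$. Let $P\to C$ be the sum of all these
maps.

The lattice $L^V$ has a basis consisting of the norm elements of $\Z[V/H_1]$ and
$\Z[V/H_2]$. So a basis of $P^V$ maps to the chosen bases of $T'$ and the
$U_i'$, together with the vectors $v_1,v_2$. These form a basis of $T/2T$.
Similarly, a basis of $P/P^V$ maps to the bases of the $U_i'$, together with the
vectors $v_1,v_2,v_3$. These form a basis of
$\bigoplus_iU_i\cong(C/T)\otimes\F_2$. As $P/P^V$ and $C/T$ are torsion-free,
the five lemma shows that $P\to C$ is an isomorphism modulo $2$.
\end{proof}

\begin{prop}\label{ppres}
Every countable $G$-module $M$ has a presentation
$$
0\to P_1\to P_0\to M\to0
$$
in which $P_0$ and $P_1$ are countable direct sums of model lattices, and
$P_0^G\to M^G$ is onto.
\end{prop}

\begin{proof}
Let $P$ have one summand $\Z[G/K]$ for each $K\leq G$ and each element of $M^K$,
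and let $C$ be the kernel of the evident map $P\to M$. Then $P^K\to M^K$ is onto
and $H^1(K;P)=0$ for every $K$, so $C$ is coflasque.

For each Sylow subgroup $S$, the restriction of $C$ to $S$ is a summand of a
countable sum of model lattices for $S$. If $S$ is a Klein four-group, this is
Proposition \ref{pklein}. If $S$ is cyclic, it is Katsura's theorem that a
coflasque module of any rank over a cyclic $p$-group is a summand of a
permutation module \cite{Ka2}.

The indices of the Sylow subgroups have no common factor, so by transfer $C$ is
a summand of $\bigoplus_S\Ind_S^GC$. Hence it is a summand of a countable sum
$F$ of model lattices for $G$. If $F^{(\infty)}$ is the sum of countably many
copies of $F$, then $C\oplus F^{(\infty)}\cong F^{(\infty)}$. Take
$P_1=C\oplus F^{(\infty)}$ and $P_0=P\oplus F^{(\infty)}$.
\end{proof}

\section{Realizing presentations}\label{creal}

It remains to lift the models, and all maps between them, to equivariant
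Kasparov theory. Recall that the category $\KK^G$ of separable $G$-algebras is
triangulated, with countable coproducts \cite{MN}. Since $G$ is finite,
induction is both left and right adjoint to restriction, compatibly with the
corresponding adjunctions for modules on applying $K_0$. Morphisms can be
represented by equivariantly semi-split extensions \cite{Th}. So the cone of a
morphism between nuclear UCT algebras may again be taken to be nuclear and to
satisfy the UCT.

\begin{topic}{The model algebras}\label{smodalg}
Let $\bM$ be $M_2(\C)$, with $V$ acting through conjugation by the Pauli
matrices. This action represents the non-zero class of
$H^2(V;U(1))\cong\Z/2$. Over a proper subgroup of $V$, the algebra $\bM$ is
therefore equivariantly Morita equivalent to $\C$.

Since $\bM\otimes\bM^{\mathrm{op}}$ is equivariantly Morita equivalent to $\C$,
the Green--Julg theorem gives
$$
\KK^V(\bM,\C)\cong K_0(\bM^{\mathrm{op}}\rtimes V)\cong K_0(M_4(\C))=\Z.
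$$
The forgetful map from this group to $K_0(\bM^{\mathrm{op}})=\Z$ is non-zero on
the class of the unit, and so is injective. Thus \emph{a morphism $\bM\to\C$ in
$\KK^V$ is determined by its effect on $K_0$.}

Let $\bQ:=\bigoplus_iC(V/H_i)$. By adjunction, the Morita equivalences over the
subgroups $H_i$ define $\eta\in\KK^V(\bM,\bQ)$. It induces the diagonal map
$\Z\to Q$ on $K_0$. Over each proper subgroup of $V$, it has a retraction, given
by evaluation at a fixed point. Let $\bL$ be the cone of $\eta$, so that
$K_0(\bL)=L$ and $K_1(\bL)=0$. The \emph{model algebras} for $G$ are the
algebras $C(G/K)$, together with $\Ind_V^G\bL$ when $V\leq G$. Their
$K_0$-groups are the model lattices, and their $K_1$-groups vanish.
\end{topic}

\begin{lemma}\label{lfull}
For model algebras $B'$ and $B$, the map
$\KK^G(B',B)\to\Hom_G(K_0B',K_0B)$ is onto.
\end{lemma}

\begin{proof}
By adjunction, we must show that the following maps are onto:
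\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\KK^K(\C,B)\to(K_0B)^K$, for $K\leq G$;
\item $\KK^V(\bL,B)\to\Hom_V(L,K_0B)$.
\end{enumerate}
For $B=C(Y)$ with $Y$ a finite $G$-set, (a) is clear. The case $B=\Ind\bL$
follows from this, because $(\Ind Q)^K\to(\Ind L)^K$ is onto: its cokernel
injects into $H^1(K;\Z[G/V])=0$.

For (b), call a morphism \emph{null} if it is zero on $K_0$. We claim that
\emph{every null $\theta\in\KK^V(\bM,B)$ has the form $\psi'\eta$, with
$\psi'\in\KK^V(\bQ,B)$ null.} Granting this, let $\phi:L\to K_0B$ be given. By
(a), the composite $Q\to L\to K_0B$ is induced by some $\psi:\bQ\to B$. Then
$\psi\eta$ is null, so it equals $\psi'\eta$ with $\psi'$ null. Now $\psi-\psi'$
factors through the cone $\bL$, and the resulting morphism induces $\phi$.

We first prove the claim when $B$ is $C(Y)$ for a finite $V$-set $Y$, which we
may take to be an orbit $V/K$. If $K=V$, then $\theta=0$ by \S\ref{smodalg}. If
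$K$ is proper, then $\theta$ is adjoint to a null $\theta'\in\KK^K(\bM,\C)$. We
take $\psi'$ adjoint to $\theta'r$, where $r$ is a retraction of $\eta$ over
$K$.

Now let $B=\Ind\bL$, and consider the exact triangle
$\Ind\bM\to\Ind\bQ\to B$. Over $V$, the algebra $\Ind\bM$ is a sum of algebras
$\Ind_K^V({}^g\bM)$, where ${}^g\bM$ is the conjugate of $\bM$ by $g\in G$ and
$K=V\cap gVg^{-1}$. Over $K$, the matrix algebras $\bM$ and ${}^g\bM$ are Morita
equivalent, since they have the same class in $H^2(K;U(1))$. It follows that
$\KK^V_1(\bM,\Ind\bM)=0$, and that
$$
\KK^V(\bM,\Ind\bM)\longrightarrow\Hom_V(\Z,\Z[G/V])
$$
is onto. By the first fact, $\theta$ lifts to $\theta_1:\bM\to\Ind\bQ$. As
$\theta$ is null, the map induced by $\theta_1$ on $K_0$ factors through
$\Z[G/V]$. By the second fact, we can then change the lift so that it is null.
Since $\Ind\bQ$ has the form $C(Y)$, the previous case applies to $\theta_1$,
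and the claim follows.
\end{proof}

\begin{thm}\label{tpos}
If each Sylow subgroup of $G$ is cyclic or a Klein four-group, then $G$ has the
lifting property.
\end{thm}

\begin{proof}
Let $M$ be a countable $G$-module, presented as in Proposition \ref{ppres}.
Write $P_i=K_0(B_i)$, where $B_i$ is a countable direct sum of model algebras.
Each summand of $P_1$ is finitely generated, so it maps into a finite partial
sum of $P_0$. By Lemma \ref{lfull}, the map $P_1\to P_0$ is thus induced by an
element of $\KK^G(B_1,B_0)$. Its cone $B(M)$ is a separable nuclear UCT algebra,
with $K_0=M$ as a $G$-module and $K_1=0$. Moreover,
$$
K_0^G(B(M))\longrightarrow M^G
$$
is onto, because $K_0^G(B_0)\to P_0^G\to M^G$ is.

Now let $G$ act on $K_*(A)$, for a Kirchberg algebra $A$. Let $B$ be the direct
sum of $B(K_0A)$ and the suspension of $B(K_1A)$, so that $K_*(B)\cong K_*(A)$
equivariantly. By \cite[Theorem 2.1]{Me}, every action on a separable nuclear
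$C^*$-algebra is $\KK^G$-equivalent to a pointwise outer action on a stable,
separable, nuclear, simple, purely infinite algebra. We may therefore assume
that $B$ is a stable Kirchberg algebra with such an action. If $A$ is stable,
the Kirchberg--Phillips theorem gives an isomorphism $A\cong B$ inducing our
identification of the $K$-groups, and we transport the action to $A$.

If $A$ is unital, then $[1_A]$ is the image of a class in
$K_0^G(B)=K_0(B\rtimes G)$. The crossed product
$$
B\rtimes G=\big(B\otimes\mathcal K(\ell^2G)\big)^G
$$
is simple and purely infinite, since the action is pointwise outer \cite{KiKu}.
The class is therefore represented by a non-zero projection $q$ in this algebra
\cite{Cu}. The corner $q(B\otimes\mathcal K(\ell^2G))q$ is a $G$-invariant
unital Kirchberg algebra. Its $K$-theory is equivariantly isomorphic to
$K_*(A)$, with $[q]$ corresponding to $[1_A]$. We conclude again by the
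Kirchberg--Phillips theorem.
\end{proof}

\section{Groups with the lifting property}\label{csum}

A $2$-group which contains no Klein four-group is cyclic or generalized
quaternion \cite[VI.9]{Br}. Theorems \ref{teight}, \ref{tquat} and \ref{tpos}
therefore combine to give:

\begin{thm}\label{tmain}
If a finite group $G$ has the lifting property, then its Sylow $2$-subgroups are
cyclic or Klein four-groups. The converse holds if the Sylow subgroups of $G$ of
odd order are cyclic. \hfill$\Box$
\end{thm}

For example, the symmetric group $S_n$ has the lifting property exactly when
$n\leq3$, and the alternating group $A_n$ has it exactly when $n\leq5$.

\begin{cor}\label{csimple}
A non-abelian finite simple group has the lifting property if and only if it is
isomorphic to $PSL_2(p)$ for a prime $p\geq5$ with $p\equiv\pm3\pmod 8$.
\end{cor}

\begin{proof}
A non-abelian simple group cannot have cyclic Sylow $2$-subgroups, by the
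theorems of Burnside and Feit--Thompson. By \cite{GW}, those whose Sylow
$2$-subgroups are Klein four-groups are the groups $PSL_2(q)$ with $q\geq5$ and
$q\equiv\pm3\pmod8$. Here $q=p^k$ with $k$ odd, and the Sylow $p$-subgroups are
elementary abelian of rank $k$. Theorem \ref{todd} excludes $k\geq3$. For $k=1$
all Sylow subgroups of odd order are cyclic, and Theorem \ref{tpos} applies.
\end{proof}

\begin{cor}\label{caf}
If a Sylow $2$-subgroup of $G$ properly contains a Klein four-group, there are a
simple unital AF algebra $A$ and an action of $G$ on the ordered group $K_0(A)$,
fixing $[1_A]$, which is not induced by any action on $A$.
\end{cor}

\begin{proof}
Let $M$ be as in Theorem \ref{teight}. Order $\Q\oplus M$ by declaring a
non-zero element positive when its first coordinate is strictly positive. This
is a simple dimension group with order unit $(1,0)$. By \cite{EHS}, it is the
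$K_0$-group of a simple unital AF algebra $A$. The action of $G$ on $M$
preserves the order and the order unit. Since $K_1(A)=0$, Theorem \ref{teight}
applies.
\end{proof}

\begin{remark}
The corresponding question for AF algebras and $G=\Z/2$ was raised by Blackadar
\cite[10.11.3]{Bl}. Our obstructions do not bear on that case, since every
countable module over a cyclic group has a realization.
\end{remark}

\end{document}
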